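\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Qb{\overline{\mathbb Q}}
\def\bb{\mathbf b}
\def\yy{\mathbf y}

\numberwithin{equation}{section}

\title[If $f$ is not special then $f(x^k,y)$ is an optimal expander]{If $f$ is not special then $f(x^k,y)$ is an optimal expander}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\in\C[x,y]$ be any polynomial which is not of the form $g(u(x)+v(y))$ or $g(u(x)v(y))$. We show that, for every large $k$ and every finite $A\subset\C$, the expression $f(a^k,b)$ with $a,b\in A$ takes $\gg|A|^2$ values. For $k=1$ this is a strong form of a conjecture of Elekes, and is known to be false. The corresponding optimal bound is proved in any number of variables. We also show that $|F(A,A)|\gg|A|^2$ for almost every polynomial $F$ of bidegree $(N,e)$ with $e\geq 3$ and $N>4e$.
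\end{abstract}
\maketitle

\section*{Notation}

Each of $X\ll Y$, $Y\gg X$ and $X=O(Y)$ means that $|X|\leq CY$ for a constant $C$, and subscripts list the parameters on which $C$ may depend. In Sections \ref{sec:special}--\ref{sec:small}, constants without subscripts depend only on the integers $d$ and $r$ introduced there.

We write $f(A_1,\dots,A_s):=\{f(a_1,\dots,a_s):a_i\in A_i\}$ and $A^{[k]}:=\{a^k:a\in A\}$. Bold letters denote $r$-tuples. The absolute logarithmic Weil height is denoted by $h$. For a non-zero polynomial $P$, the quantity $h(P)$ is the projective height of its vector of coefficients. The basic facts about heights that we need are all in \cite{BG}.

\section{Introduction}

Let $f$ be a polynomial in $s$ variables and let $A$ be a finite set of numbers. The set $f(A,\dots,A)$ has at most $|A|^s$ elements, and a basic problem of sum-product theory is to decide how close to this it has to be. In two variables there are obvious exceptions, namely the polynomials
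\begin{equation}\label{forms}
g(u(x)+v(y))\qquad\text{and}\qquad g(u(x)v(y)),
\end{equation}
where $g,u,v$ are polynomials. Elekes and R\'onyai \cite{ER} proved that every other real polynomial has superlinear growth. Improving on Raz, Sharir and Solymosi \cite{RSS}, Solymosi and Zahl \cite{SZ} obtained
\[
|f(A,B)|\gg_f n^{3/2}\qquad\text{for all }A,B\subset\mathbb R\text{ with }|A|=|B|=n.
\]
Elekes conjectured that $3/2$ can be replaced by $2-\epsilon$. Shortly after Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} disproved the sum-product conjecture over $\mathbb R$, Pohoata \cite{P2} disproved this conjecture too. He found $c>0$ and arbitrarily large $A\subset\mathbb R$ such that
\begin{equation}\label{pohoata}
|\{a+b+(a-b)^2:a,b\in A\}|\leq|A|^{2-c}.
\end{equation}

With more variables, the exponent $2$ has been the natural threshold for incidence methods. Superquadratic bounds using between four and six variables were found in \cite{BRNZ}, \cite{R} and \cite{RNS}. For instance, Roche-Newton and Shkredov \cite{RNS} proved that
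\[
|(A+A)(A+A)(A+A)|\geq|A|^{2+\frac1{392}-o(1)}.
\]
See \cite{GK} for recent work on expanders with many variables. These exponents are far from the number of variables involved.

We will show that the trivial upper bound gives the true order of magnitude, for every polynomial without a symmetry of the kind seen in \eqref{forms}, as soon as one variable is raised to a fixed large power. Let $r\geq1$ and $\yy=(y_1,\dots,y_r)$. Call $f\in\C[x,\yy]$ \emph{special} if
\begin{equation}\label{special}
\xi(x)\,\partial_xf+\sum_{j=1}^r\eta_j(\yy)\,\partial_{y_j}f=0
\end{equation}
for some rational functions $\xi\in\C(x)$ and $\eta_1,\dots,\eta_r\in\C(\yy)$ which are not all zero. When $r=1$, the special polynomials are exactly those in \eqref{forms}; see Lemma \ref{lem:forms}.

\begin{theorem}\label{thm:main}
Suppose that $f\in\C[x,y_1,\dots,y_r]$ is not special. Then there exists $k_0$ such that, for every integer $k\geq k_0$ and every finite $A\subset\C$,
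\[
|f(A^{[k]},A,\dots,A)|\gg_{f,k}|A|^{r+1}.
\]
\end{theorem}

Thus the one-set form of Elekes's conjecture holds for $f(x^k,y)$, without the $\epsilon$, whenever $f$ is not of the form \eqref{forms}. By \eqref{pohoata}, one cannot always take $k_0=1$. The example $f=xy$, with $A$ a geometric progression, shows that some hypothesis on $f$ is needed. As an illustration in more variables, for each $r$ and all large $k$ we have
\begin{equation}\label{example}
|\{a^k(a^k+b_1)\cdots(a^k+b_r):a,b_1,\dots,b_r\in A\}|\gg_{r,k}|A|^{r+1}.
\end{equation}

The proof starts as in \cite{RSS}, by counting incidences between a grid $Z\times Z$ and the curves $f(z,\bb)=f(z',\bb')$. No incidence theorem is applied. Instead we arrange that the grid has much larger height than the curves, and then two curves cannot meet on the grid unless they share a component. Raising to the power $k$ creates this separation, except when the heights in $A$ are very small. In that case we adapt the argument used by Pohoata \cite{P1} for sets with few products (see also \cite{HMS}). The subspace theorem is replaced by the following result of Bombieri and Zannier \cite{BZ}, which is also \cite[Theorem 4.2.3]{BG}.

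\begin{theorem}\label{thm:BZ}
For all $s,D\geq1$ there exist $\gamma,C>0$ with the following property. Let $Y\subset\mathbb G_m^s$ be defined by polynomials over $\Qb$ of degree at most $D$. Let $Y^\circ$ be the complement in $Y$ of all cosets of positive-dimensional subtori contained in $Y$. Then at most $C$ points of $Y^\circ(\Qb)$ have all coordinates of height at most $\gamma$.
\end{theorem}

Finally, a related argument dispenses with the substitution $x\mapsto x^k$ when the degrees in the two variables differ by a large enough constant factor.

\begin{theorem}\label{thm:generic}
Let $e\geq3$ and $N>4e$, and let $F=\sum_{i=0}^N\sum_{j=0}^ec_{ij}x^iy^j$, where the $c_{ij}\in\C$ are algebraically independent over $\Q$. Then $|F(A,A)|\gg_{N,e}|A|^2$ for every finite $A\subset\C$.
\end{theorem}

The hypothesis holds for Lebesgue-almost every choice of real or complex coefficients. For sets in a fixed number field, an explicit condition is enough.

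\begin{theorem}\label{thm:numberfield}
Let $K$ be a number field, let $e\geq2$, and let $F=\sum_{j=0}^ea_j(x)y^j\in K[x,y]$. Suppose that
\[
\max_{1\leq j\leq e}\deg a_j-\deg\gcd(a_1,\dots,a_e)>4e,
\]
and that $F(x_0,y)-F(x_0',y')$ is irreducible of degree $e$ in $\Qb[y,y']$ for some $x_0,x_0'\in\Qb$. Then $|F(A,A)|\gg_{F,K}|A|^2$ for every finite $A\subset K$.
\end{theorem}

For example, $|\{b(b+a^9):a,b\in A\}|\gg|A|^2$ for every finite $A\subset\Q$.

\subsection{Other tools}

If $\phi$ is a map defined on a finite set $\Omega$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|\phi(\Omega)|\geq\frac{|\Omega|^2}{|\{(\omega,\omega')\in\Omega^2:\phi(\omega)=\phi(\omega')\}|}.
\end{equation}
We also use the Schwartz--Zippel bound: a non-zero polynomial of degree $D$ vanishes on a proportion at most $D/\min_i|A_i|$ of $A_1\times\dots\times A_s$.

Two standard uniformity properties of a constructible family of subsets of affine space will be used. Its finite members have bounded size, and its members which are not Zariski dense lie in hypersurfaces of bounded degree.

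The next lemma is a simple case of the arithmetic B\'ezout theorem.

\begin{lemma}\label{lem:bezout}
Let $P,Q\in\Qb[z,z']$ be non-zero and of degree at most $d$. Let $(z_0,z_0')$ be a common zero of $P$ and $Q$ at which $\gcd(P,Q)$ does not vanish. Then
\[
h(z_0)\ll_dh(P)+h(Q)+1.
\]
\end{lemma}

\begin{proof}
Divide $P$ and $Q$ by their greatest common divisor. By Gelfond's inequality this increases their heights by at most $O_d(1)$. The quotients are coprime and vanish at $(z_0,z_0')$. Their resultant with respect to $z'$ is therefore a non-zero polynomial with root $z_0$, and its height is $O_d(h(P)+h(Q)+1)$. The height of a root exceeds that of the polynomial by at most $\log2$.
\end{proof}

Theorem \ref{thm:BZ} has the following familiar consequence.

\begin{lemma}\label{lem:linear}
For each $s\geq 1$ there exists $\gamma>0$ such that, for all $c_0,\dots,c_s\in\Qb^*$, the equation $c_0+c_1\omega_1+\dots+c_s\omega_s=0$ has $O_s(1)$ solutions with $\omega_i\in\Qb^*$, $h(\omega_i)\leq\gamma$ and no vanishing proper subsum.
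\end{lemma}

\begin{proof}
Suppose that a solution lies on a positive-dimensional coset contained in this hyperplane. Then $c_0+\sum_ic_i\omega_it^{\lambda_i}$ is identically zero in $t$ for some non-zero $\lambda\in\mathbb Z^s$. The terms with a given non-zero exponent form a vanishing proper subsum. Now apply Theorem \ref{thm:BZ}.
\end{proof}

\section{Special polynomials}\label{sec:special}

In this section and the next two, $f\in\C[x,y_1,\dots,y_r]$ has degree at most $d$. Write $f_\bb(x):=f(x,\bb)$, and let $V$ be the linear span of all the $f_\bb$ with $\bb\in\C^r$. If $\partial_xf\neq0$, the polynomial form of L\"uroth's theorem (see \cite[Chapter 1]{Sch}) provides $u\in\C[x]$ such that $V\subset\C[u]$ and $V$ generates the field $\C(u)$.

The first lemma is the well-known derivative test for the forms \eqref{forms}; see \cite{ER} and \cite{RSS}. We give a proof over $\C$ for completeness.

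\begin{lemma}\label{lem:forms}
A polynomial $f\in\C[x,y]$ is special if and only if it has one of the forms \eqref{forms}.
\end{lemma}

\begin{proof}
We may assume that $f$ depends on both variables, as otherwise both properties hold. The forms \eqref{forms} satisfy \eqref{special} with $(\xi,\eta)=(1/u',-1/v')$ and $(u/u',-v/v')$ respectively.

Conversely, suppose that $\xi\partial_xf+\eta\partial_yf=0$ with $\xi,\eta\neq0$. The derivation $\partial:=\xi\,d/dx$ sends $f_b$ to $-\eta(b)\partial_yf(\cdot,b)$ for all but finitely many $b$, so it maps $V$ into itself. Hence the curve in $V^*$ formed by the evaluation maps $p\mapsto p(x)$ is tangent to a linear vector field, and is preserved by its flow. The normalisation of this curve is the affine line with coordinate $u$, so the flow acts on $u$ by affine maps. After adding a constant to $u$, we find that $\partial$ acts on $V$ as a constant multiple of $d/du$ or of $u\,d/du$.

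Solving $\partial_yf=-\eta(y)^{-1}\partial f$ near a general value of $y$ now gives $f=g(u+v(y))$ or $f=g(uv(y))$, where $g$ is a polynomial and $v$ is holomorphic. In the first case, the coefficient of $u^{\deg g-1}$ shows that $v$ is a polynomial. In the second case, $v^j$ is a polynomial for each exponent $j$ occurring in $g$. These exponents have no common factor, because $V$ generates $\C(u)$. So $v$ is a rational function with a polynomial power, and is therefore a polynomial.
\end{proof}

To deduce \eqref{example} from Theorem \ref{thm:main}, suppose that $f=x\prod_j(x+y_j)$ satisfies \eqref{special}. Putting $x=-y_j$ gives $\eta_j=-\xi(-y_j)$, and dividing by $f$ gives
\[
\frac{\xi(x)}x+\sum_{j=1}^r\frac{\xi(x)-\xi(-y_j)}{x+y_j}=0.
\]
The $j$th term of the sum cannot depend on $y_j$, so $\xi=\alpha x+\beta$. Then $(r+1)\alpha+\beta/x=0$, so that $\xi$ and all the $\eta_j$ vanish. Thus $f$ is not special.

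\begin{lemma}\label{lem:constructible}
The special polynomials of degree at most $d$ form a constructible set defined over $\Q$.
\end{lemma}

\begin{proof}
By Chevalley's theorem, it is enough to show that a special $f$ satisfies a relation \eqref{special} of degree $O(1)$. This is clear if $\partial_xf=0$. It follows from Cramer's rule if the $\partial_{y_j}f$ are linearly dependent over $\C(\yy)$. Otherwise, substituting a general value for $\yy$ in \eqref{special} shows that $\xi$ is a quotient of two polynomials of degree at most $d$, and Cramer's rule then gives the $\eta_j$.
\end{proof}

Suppose from now on that $f$ is not special. Then $\partial_xf\neq0$ and the $\partial_{y_j}f$ are linearly independent over $\C(\yy)$. So there is a set $U\subset\C^r$, the complement of a hypersurface of degree $O(1)$, on which $f_\bb$ is non-constant and the map $\bb\mapsto f_\bb$ is an immersion. The fibres of this map in $U$ have $O(1)$ points. For $\bb,\bb'\in U$ define
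\[
C_{\bb,\bb'}:=\{(z,z')\in\C^2:f_\bb(z)=f_{\bb'}(z')\}.
\]
This is a curve of degree at most $d$ with no horizontal or vertical component. The next lemma limits the extent to which these curves overlap. For $r=1$, a statement of this kind is the algebraic core of \cite{RSS}.

\begin{lemma}\label{lem:overlap}
There is a set $\mathcal E$ of $O(1)$ irreducible components of the curves $C_{\bb,\bb'}$ with the following property. Let $B\subset\C$ be finite and let $\Gamma$ be an irreducible curve. Then the number of pairs $(\bb,\bb')\in(B^r\cap U)^2$ with $\Gamma\subset C_{\bb,\bb'}$ is $O(|B|^r)$, and it is $O(|B|^{r-1})$ if $\Gamma\notin\mathcal E$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is a component of some $C_{\bb,\bb'}$. Both coordinates take infinitely many values on $\Gamma$. Hence, if $\Gamma\subset C_{\bb,\bb'}$, then $\Gamma$ and $\bb$ determine $f_{\bb'}$, and leave $O(1)$ possibilities for $\bb'$. This gives the first bound. Put
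\[
W_\Gamma:=\{\bb\in U:\Gamma\subset C_{\bb,\bb'}\text{ for some }\bb'\in U\},
\]
and let $\mathcal E$ consist of those $\Gamma$ for which $W_\Gamma$ is Zariski dense. If $\Gamma\notin\mathcal E$, then $W_\Gamma$ lies in a hypersurface of degree $O(1)$, and the second bound follows. It remains to prove that $\mathcal E$ is finite. The uniform bound $|\mathcal E|=O(1)$ then follows, because the pairs $(f,\Gamma)$ with $\Gamma\in\mathcal E$ form a constructible family.

Let $\mathcal X\subset V$ be the Zariski closure of $\{f_\bb:\bb\in\C^r\}$. It is irreducible of dimension $r$ and it spans $V$. Fix $\Gamma\in\mathcal E$ and consider the linear space
\[
\{(p,q)\in V\times V:p(z)=q(z')\text{ on }\Gamma\}.
\]
Both of its projections to $V$ are injective. The image of the first contains a dense subset of $\mathcal X$, so it is all of $V$. The space is therefore the graph of a linear automorphism $T$ of $V$. We have $T\mathcal X\subset\mathcal X$, and hence $T\mathcal X=\mathcal X$.

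Since $T$ is a bijection, $\C(u(z))=\C(u(z'))$ inside the function field of $\Gamma$. Thus $u(z')=\tau(u(z))$ on $\Gamma$ for a M\"obius transformation $\tau$. Regarding elements of $V$ as polynomials in $u$, we have $p=(Tp)\circ\tau$. Taking $p$ non-constant and comparing poles shows that $\tau$ is affine. So $\tau$ belongs to the algebraic group $G$ of affine maps of $u$ which preserve $\mathcal X$. Each $\tau\in G$ accounts for finitely many curves $\Gamma$, and we need only show that $G$ is finite.

If not, the Lie algebra of $G$ contains a non-zero vector field $(\alpha u+\beta)\,d/du$. For general $\bb$, the polynomial $(\alpha u+\beta)\,df_\bb/du$ is then tangent to $\mathcal X$ at $f_\bb$. This tangent space is spanned by the $\partial_{y_j}f(\cdot,\bb)$. It follows that
\[
\frac{\alpha u(x)+\beta}{u'(x)}\,\partial_xf
\]
is a linear combination of the $\partial_{y_j}f$ with coefficients in $\C(\yy)$. This means that $f$ is special, a contradiction.
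\end{proof}

\section{The first case: separated heights}\label{sec:separated}

We first prove the optimal bound when the first variable has much larger height than the others.

\begin{prop}\label{prop:separated}
There exists $C_0=C_0(d,r)$ such that the following holds. Let $f\in\Qb[x,\yy]$ be a non-special polynomial of degree at most $d$, and let $Z,B\subset\Qb$ be finite with $|Z|\leq|B|$. Suppose that, for some $\ell\geq0$,
\[
h(b)\leq\ell\quad\text{for all }b\in B,\qquad h(z)>C_0(\ell+h(f)+1)\quad\text{for all }z\in Z.
\]
Then $|f(Z,B,\dots,B)|\gg|Z||B|^r$.
\end{prop}

\begin{proof}
Write $m=|Z|$, $n=|B|$ and $\mathcal B=B^r\cap U$. We may assume that $n$ is large, so that $|\mathcal B|\geq n^r/2$. By \eqref{CS} with $\Omega=Z\times\mathcal B$, it suffices to show that
\[
E:=|\{(z,z',\bb,\bb')\in Z^2\times\mathcal B^2:(z,z')\in C_{\bb,\bb'}\}|\ll mn^r.
\]

For $\bb,\bb'\in\mathcal B$, the polynomial $f_\bb(z)-f_{\bb'}(z')$ has height $O(\ell+h(f)+1)$. So, if $C_0$ is large enough, Lemma \ref{lem:bezout} has the following consequence: whenever two of the curves $C_{\bb,\bb'}$ pass through a point of $Z^2$, they have a common component passing through that point.

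Fix $(z,z')\in Z^2$ and one curve through it, if there is any. This curve has at most $d$ components through $(z,z')$, and every other curve through $(z,z')$ contains one of them. By Lemma \ref{lem:overlap}, the point contributes $O(n^{r-1})$ to $E$ unless it lies on a curve from $\mathcal E$, in which case it contributes $O(n^r)$. The curves in $\mathcal E$ contain $O(m)$ points of $Z^2$. Therefore
\[
E\ll m^2n^{r-1}+mn^r\ll mn^r,
\]
as required.
\end{proof}

For $r=1$, Proposition \ref{prop:separated} characterises the non-special polynomials. Indeed, let $f$ have one of the forms \eqref{forms}, with $u$ and $v$ non-constant, and let $t$ be a huge integer. Choose sets of size $n$ with $v(B)=\{1,\dots,n\}$ and $u(Z)=t+v(B)$ in the additive case, or with $v(B)=\{2,4,\dots,2^n\}$ and $u(Z)=t\,v(B)$ in the multiplicative case. The heights are then as separated as we please, but $|f(Z,B)|<2n$.

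\section{The second case: small heights}\label{sec:small}

When the heights in $B$ are very small, no assumption on the heights in $Z$ is needed.

\begin{prop}\label{prop:small}
There exist $\epsilon=\epsilon(d,r)>0$ and $C_1=C_1(d,r)$ such that the following holds. Let $f\in\Qb[x,\yy]$ be a non-special polynomial of degree at most $d$. Let $Z\subset\Qb$ and $B\subset\Qb^*$ be finite, with $C_1\leq|Z|\leq|B|$ and $h(b)\leq\epsilon$ for all $b\in B$. Then $|f(Z,B,\dots,B)|\gg|Z||B|^r$.
\end{prop}

\begin{proof}
Again write $m=|Z|$ and $n=|B|$. Expand
\[
f=\sum_{\mu\in\mathcal M}a_\mu(x)\yy^\mu,
\]
where $\mathcal M\subset\mathbb Z^r$ and each $a_\mu$ is a non-zero polynomial. The set $\mathcal M$ spans $\Q^r$, since otherwise a non-zero operator $\sum_j\lambda_jy_j\partial_{y_j}$ would annihilate $f$. Consequently the values $\bb^\mu$, for $\mu\in\mathcal M$, determine $\bb\in(\C^*)^r$ up to $O(1)$ possibilities.

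Let $\Omega$ be the set of $(z,\bb)\in Z\times B^r$ for which no non-empty subsum of $\sum_\mu a_\mu(z)\bb^\mu$ vanishes. If $C_1$ is large, then $|\Omega|\geq mn^r/2$ by the Schwartz--Zippel bound. By \eqref{CS}, it suffices to show that
\begin{equation}\label{collision}
\sum_{\mu\in\mathcal M}a_\mu(z)\bb^\mu-\sum_{\mu\in\mathcal M}a_\mu(z')(\bb')^\mu=0
\end{equation}
has $O(mn^r)$ solutions with $(z,\bb),(z',\bb')\in\Omega$.

Given a solution, divide the terms of \eqref{collision} into minimal vanishing subsums, which we call blocks. By the definition of $\Omega$, each block contains terms from both sums. There are $O(1)$ possible divisions, and we consider one at a time. A quotient of two of the monomials $\bb^\mu$, $(\bb')^\mu$ has height at most $2d\epsilon$. So, if $\epsilon$ is small and $z,z'$ are fixed, Lemma \ref{lem:linear} leaves $O(1)$ possibilities for the quotient of any two monomials in the same block.

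Suppose first that some block contains two terms from the same sum, say the first. Fix $z$ and $z'$. Then $\bb^{\mu-\nu}$ takes $O(1)$ values for some $\mu\neq\nu$, so there are $O(n^{r-1})$ choices for $\bb$. Each $(\bb')^\mu$ shares a block with a monomial in $\bb$, so there are then $O(1)$ choices for $\bb'$. This case gives $O(m^2n^{r-1})=O(mn^r)$ solutions.

Otherwise every block has exactly two terms, and the terms of the second sum are a permutation of those of the first. It is now enough to prove that, for any $c_\mu\in\Qb^*$, the system
\begin{equation}\label{system}
a_\mu(z')(\bb')^\mu=c_\mu\qquad(\mu\in\mathcal M)
\end{equation}
has $O(1)$ solutions with $z'\in\Qb$ and $\bb'\in B^r$.

Since some $a_\mu$ is non-constant, each $\bb'$ allows $O(1)$ values of $z'$. Let $Y\subset\mathbb G_m^r$ be the Zariski closure of the set of all $\bb'$ for which \eqref{system} is soluble in $z'$. Each $z'$ allows finitely many $\bb'$, so $\dim Y\leq1$. Also $Y$ is defined by polynomials of degree $O(1)$. By Theorem \ref{thm:BZ} we are done, unless one of the components of $Y$ is a coset
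\[
\{(\beta_1t^{\lambda_1},\dots,\beta_rt^{\lambda_r}):t\neq0\},\qquad 0\neq\lambda\in\mathbb Z^r.
\]
Suppose that this happens. Put $w_\mu=\langle\lambda,\mu\rangle$, and choose $\nu\in\mathcal M$ with $w_\nu\neq0$. For infinitely many $z'$ there exists $t$ such that $a_\mu(z')t^{w_\mu}=c_\mu\beta^{-\mu}$ for all $\mu$. Hence each rational function $a_\mu^{w_\nu}/a_\nu^{w_\mu}$ is constant. Taking logarithmic derivatives gives $a_\mu'=w_\mu\,\omega\,a_\mu$, where $\omega=a_\nu'/(w_\nu a_\nu)$. Therefore
\[
\partial_xf=\omega(x)\sum_{j=1}^r\lambda_jy_j\,\partial_{y_j}f.
\]
Since $\partial_xf\neq0$ we have $\omega\neq0$. Dividing by $\omega$ shows that $f$ is special, a contradiction.
\end{proof}

To combine the two cases, we pass from complex numbers to algebraic numbers. The height of $f$ must stay bounded independently of $A$, and this is achieved by specialising at roots of unity.

\begin{proof}[Proof of Theorem \ref{thm:main}]
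Let $d=\deg f$ and let $R_0$ be the $\Q$-algebra generated by the coefficients of $f$. By Lemma \ref{lem:constructible}, there is a non-zero $\Delta_0\in R_0$ such that $\sigma f$ is non-special for every homomorphism $\sigma:R_0\to\Qb$ with $\sigma(\Delta_0)\neq0$. By Noether normalisation, $R_0$ is integral over a polynomial ring $\Q[t_1,\dots,t_s]$. Each coefficient of $f$ satisfies a fixed monic equation over this ring. So there exists $H=H(f)$ such that $h(\sigma f)\leq H$ whenever all the $\sigma(t_i)$ are roots of unity.

Now let $A\subset\C$ be finite. We may assume that $|A|$ is large in terms of $f$ and $k$. Put
\[
\Delta=\Delta_0\prod_{a\neq a'\in A}(a-a'),\qquad R=R_0[A,\Delta^{-1}].
\]
The map $\operatorname{Spec}R\to\operatorname{Spec}\Q[t_1,\dots,t_s]$ is dominant, so its image contains a dense open set. Tuples of roots of unity are Zariski dense. Hence there is a homomorphism $\sigma:R\to\Qb$ sending each $t_i$ to a root of unity. It is injective on $A$, and applying it cannot increase the size of $f(A^{[k]},A,\dots,A)$. We may therefore assume that $f$ and $A$ are defined over $\Qb$ and that $h(f)\leq H$.

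List the non-zero elements of $A$ in order of non-decreasing height. Let $B$ consist of the first $n$ and $X$ of the last $n$, where $n=\lfloor(|A|-1)/2\rfloor$. Put $Z=X^{[k]}$ and $\ell=\max_{b\in B}h(b)$. Then $n/k\leq|Z|\leq n$, and $h(z)\geq k\ell$ for all $z\in Z$.

If $\ell\leq\epsilon$, then Proposition \ref{prop:small} applies. If $\ell>\epsilon$ and
\[
k>C_0\left(1+\frac{H+1}{\epsilon}\right),
\]
then $k\ell>C_0(\ell+H+1)$ and Proposition \ref{prop:separated} applies. In either case
\[
|f(A^{[k]},A,\dots,A)|\geq|f(Z,B,\dots,B)|\gg\frac{n^{r+1}}k.\qedhere
\]
\end{proof}

\section{Polynomials of unbalanced degree}\label{sec:unbalanced}

For Theorems \ref{thm:generic} and \ref{thm:numberfield} we exchange the roles of points and curves, so that the curves have large height and the points have small height.

Let $L$ be either $\Qb$ or the algebraic closure of $\kappa(t)$, where $\kappa$ is an algebraically closed field of characteristic zero. In the second case $h$ is the function field height, normalised by $h(t)=1$. Put $\delta=1$ in the first case and $\delta=0$ in the second.

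Recall the functoriality of heights. If forms of degree $D$ with no common zero define a map $\phi$ between projective spaces, then $h(\phi(P))=Dh(P)+O_\phi(\delta)$. In the function field case the forms are required to have coefficients in $\kappa$. The analogous formula holds for bihomogeneous forms.

It is a familiar feature of the determinant method that a curve with large coefficients has few small points; see \cite{BP} and \cite{HB}. We need the following version.

\begin{lemma}\label{lem:det}
For each $e\geq1$ there exists $M=M(e)$ such that the following holds. Let $P\in L[y,y']$ be irreducible of degree $e$. If $P$ has more than $eM$ zeros $(b,b')\in L^2$ with $h(b),h(b')\leq\ell$, then
\[
h(P)\leq\left(4e+\tfrac12\right)\ell+O_e(\delta).
\]
\end{lemma}

\begin{proof}
Let $M\geq e$, and put $D=\binom{M-e+2}2$ and $D'=\binom{M+2}2$. The multiples of $P$ of degree at most $M$ form a $D$-dimensional subspace $W$ of the $D'$-dimensional space of all polynomials of degree at most $M$. The Pl\"ucker coordinates of $W$ are forms of degree $D$ in the coefficients of $P$. They have integer coefficients and no common zero, since multiplication by a non-zero polynomial is injective. Hence
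\[
h(W)=Dh(P)+O_M(\delta).
\]

By B\'ezout's theorem, $W$ consists of exactly those polynomials of degree at most $M$ which vanish at all the given zeros. So $W$ is the kernel of a matrix with $D'-D$ independent rows, each of which lists the monomials of degree at most $M$ evaluated at one of these zeros. Each row has height at most $2M\ell$. Up to signs and a common factor, the Pl\"ucker coordinates of $W$ are the maximal minors of this matrix. Hence
\[
h(W)\leq2M(D'-D)\ell+O_M(\delta).
\]
Since $2M(D'-D)/D\to4e$ as $M\to\infty$, any sufficiently large $M$ will do.
\end{proof}

Both theorems will be deduced from the next lemma.

\begin{lemma}\label{lem:unbalanced}
Let $e\geq2$, and let $F=\sum_{j=0}^ea_j(x)y^j\in L[x,y]$ have degree at most $d$. Suppose that $F(x_0,y)-F(x_0',y')$ is irreducible of degree $e$ for some $x_0,x_0'\in L$. Let $X,B\subset L$ be finite, with $|X|\leq|B|$ and $h(b)\leq\ell$ for all $b\in B$. Suppose that, for every $x\in X$, the values $a_1(x),\dots,a_e(x)$ are not all zero and
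\begin{equation}\label{large}
h(a_1(x):\dots:a_e(x))>\left(4e+\tfrac12\right)\ell+C_2\delta,
\end{equation}
where $C_2=C_2(e)$ is sufficiently large. Then $|F(X,B)|\gg_{d,e}|X||B|$.
\end{lemma}

\begin{proof}
For $x,x'\in X$ put $P_{x,x'}(y,y')=F(x,y)-F(x',y')$. By \eqref{CS}, it suffices to show that these polynomials have $O_{d,e}(|X||B|)$ zeros in $B^2$ in total.

Being irreducible of degree $e$ is a Zariski open condition on polynomials of degree at most $e$. So the pairs $(x,x')$ for which $P_{x,x'}$ fails this condition lie on a curve of degree $O_{d,e}(1)$, and $X^2$ contains $O_{d,e}(|X|)$ of them. Each contributes at most $e|B|$ zeros, because $F(x',\cdot)$ is not constant.

For any other pair, the coefficients of $P_{x,x'}$ include $a_1(x),\dots,a_e(x)$. Thus $h(P_{x,x'})$ is at least the left side of \eqref{large}. By Lemma \ref{lem:det}, such a pair contributes at most $eM$ zeros. These pairs therefore contribute $O_e(|X|^2)$ in total.
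\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:numberfield}]
Let $N=\max_{1\leq j\leq e}\deg a_j-\deg\gcd(a_1,\dots,a_e)$, so that $N\geq4e+1$. Away from the common zeros of $a_1,\dots,a_e$, functoriality gives
\[
h(a_1(x):\dots:a_e(x))=Nh(x)+O_F(1).
\]
Remove from $A$ these common zeros, and also all elements of height at most a large constant $T=T(F)$. By Northcott's theorem this removes $O_{F,K}(1)$ elements. Order the rest by height, and let $B$ and $X$ be the lower and upper halves, discarding one element if necessary. Put $\ell=\max_{b\in B}h(b)$. Every $x\in X$ has $h(x)\geq\ell>T$, so \eqref{large} holds if $T$ is large enough. Lemma \ref{lem:unbalanced} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
We place $F$ and $A$ in a function field in which $F$ moves along a general line. Choose $t,\beta_{ij}\in\C$ which are algebraically independent over $\Q(c_{ij},A)$, and put $\alpha_{ij}=c_{ij}-t\beta_{ij}$. Let $S$ be a transcendence basis of $\Q(c_{ij},A)$ over $\Q(c_{ij})$. The numbers $\alpha_{ij}$, $\beta_{ij}$ and $t$, together with the elements of $S$, are algebraically independent over $\Q$. Let $\kappa$ be the algebraic closure of $\Q(\alpha_{ij},\beta_{ij},S)$, and let $L$ be the algebraic closure of $\kappa(t)$. Then $L$ contains $A$ and all the $c_{ij}$.

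Write $F=\sum_ja_j(x)y^j$, so that $a_j(x)=\sum_i(\alpha_{ij}+t\beta_{ij})x^i$. After homogenisation in $x$ and $t$, the polynomials $a_1,\dots,a_e$ are generic forms of bidegree $(N,1)$ with coefficients in $\kappa$. Since $e\geq3$, they have no common zero on $\mathbb P^1\times\mathbb P^1$. By functoriality,
\begin{equation}\label{exact}
h(a_1(x):\dots:a_e(x))=Nh(x)+1\qquad\text{for every }x\in L.
\end{equation}

The coefficients of $F(0,\cdot)$ and $F(1,\cdot)$ are jointly algebraically independent over $\Q$. Since $y^e+1-(y')^e$ is irreducible, it follows that $F(0,y)-F(1,y')$ is irreducible of degree $e$.

Order $A$ by height, let $B$ and $X$ be its lower and upper halves as before, and put $\ell=\max_{b\in B}h(b)$. Since $\delta=0$ and $N\geq4e+1$, formula \eqref{exact} gives \eqref{large} for every $x\in X$, even if $\ell=0$. Lemma \ref{lem:unbalanced} now gives $|F(A,A)|\gg_{N,e}|A|^2$.
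\end{proof}

We end by noting the limits of the method. The single set $A$ was used only to find two large subsets whose heights are in the right order. Given two sets $A,B\subset\C$ of size $n$, one of them has the larger median height, and so for $r=1$ the proof of Theorem \ref{thm:main} gives
\[
|f(A^{[k]},B)|+|f(B^{[k]},A)|\gg_{f,k}n^2.
\]
It does not tell us which of the two terms is large. Likewise, the proof of Theorem \ref{thm:generic} does not cover two different sets, or polynomials whose two degrees are nearly equal. Finally, $x+y$ and $xy$ are both special, so our results do not improve the known bounds for the sum-product problem itself.

\end{document}
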